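\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\leb}{\mathcal L}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\title{The joint spectrum of the $p$-exponents\\ of random and generic wavelet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esser, Lambert and Vedel bounded the $p$-spectrum of a function in terms of the distribution of its wavelet coefficients, and showed that prevalent functions of the spaces $S^\nu$ reach this bound at non-negative regularities. We prove that they reach it at negative regularities too, where the large deviation formalism can therefore fail generically. This is the simplest case of a result on all exponents at once. For any periodic distribution, in any dimension, we bound the Hausdorff dimension of the set of points at which an arbitrary family of $p$-exponents, of the distribution and of its fractional integrals, takes prescribed values. The bound is attained for every wavelet density. It is also attained on a prevalent and residual subset of every space $S^\nu$. We compute the same joint spectrum for Random Wavelet Series, and we find the optimal bound for the $p$-spectrum at the critical value of $p$.
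\end{abstract}

\noindent{\bf Keywords:} Multifractal analysis, $p$-exponent, Joint spectrum, Random wavelet series, Prevalence

\smallskip
\noindent{\bf Mathematics Subject Classification:} 42C40, 28A80, 26A16, 60G17

\section{Introduction}

Multifractal analysis sorts points according to the regularity of a function near them, and measures each class by its Hausdorff dimension. When the function is not locally bounded, the H\"older exponent is replaced by the exponents of Calder\'on and Zygmund \cite{CZ}. We work on the torus $\T^d$.

\begin{defi}
Let $1\le p<\infty$ and $f\in L^p$. The \emph{$p$-exponent} $h_f^{(p)}(x)$ is the supremum of the numbers $\alpha\ge -d/p$ for which some polynomial $\Pi$ of degree less than $\alpha$ satisfies
\[
\Big(r^{-d}\int_{B(x,r)}|f-\Pi|^p\Big)^{1/p}=O(r^\alpha)\qquad(r\to0).
\]
The \emph{$p$-spectrum} of $f$ is $\mathscr D_f^{(p)}(h)=\dimH\{x:h_f^{(p)}(x)=h\}$.
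\end{defi}

A basic problem is to find what the sizes of the wavelet coefficients, regardless of their positions, say about this spectrum. Let $c_\lambda$ be the coefficient attached to the dyadic cube $\lambda$, and let $\Lambda_j$ be the set of cubes of generation $j$. The \emph{order} of $c_\lambda$, for $\lambda\in\Lambda_j$, is $-\frac1j\log_2|c_\lambda|$.

\begin{defi}
The \emph{wavelet density} of a distribution $f$ is
\[
\rho_f(\alpha)=\lim_{\eps\to0^+}\limsup_{j\to\infty}\frac1j\log_2\#\{\lambda\in\Lambda_j: c_\lambda\text{ has order in }[\alpha-\eps,\alpha+\eps]\}.
\]
An \emph{admissible density} is an upper semicontinuous function $\rho:\R\to\{-\infty\}\cup[0,d]$ such that $\supp\rho=\{\rho\ge0\}$ is non-empty and bounded below. A distribution $f$ is \emph{dominated by} $\rho$ if $\rho_f\le\rho$. We set
\[
\eta(p)=\inf_\alpha\big(d+\alpha p-\rho(\alpha)\big).
\]
\end{defi}

The density of any distribution that is not smooth is admissible, and $\eta$ is then its wavelet scaling function. A non-decreasing admissible density $\nu$ is called an \emph{admissible profile}. The distributions dominated by $\nu$ form Jaffard's space $S^\nu$ \cite{Jbeyond}.

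In the H\"older case, Aubry and Jaffard \cite{AJ} bounded the spectrum in terms of $\rho_f$ and showed that Random Wavelet Series reach the bound. Aubry, Bastin and Dispa \cite{ABD} proved the same for prevalent functions of $S^\nu$. For finite $p$, Lacunary Wavelet Series \cite{Jlac} were treated in \cite{AJLMW1}, and prevalent functions of Sobolev spaces in \cite{Fr}.

The closest work to ours is that of Esser, Lambert and Vedel \cite{ELV}, in dimension $d=1$. Put
\[
D_\rho^{(p)}(h)=\Big(h+\frac dp\Big)\sup_{\alpha\in(-d/p,h]}\frac{\rho(\alpha)}{\alpha+d/p},
\qquad
C_\rho(h)=\sup_{\alpha\in[h,0)}\Big(d-\frac h\alpha\big(d-\rho(\alpha)\big)\Big).
\]
Their Theorem 1.4 states that, if $\rho=\rho_f$ and $\eta(p)>0$, then
\begin{equation}\label{elv}
\mathscr D_f^{(p)}(h)\le\max\big(C_\rho(h),D_\rho^{(p)}(h)\big).
\end{equation}
The identity $\mathscr D_f^{(p)}=D_\rho^{(p)}$ is their \emph{$p$-large deviation wavelet formalism}. Under some non-degeneracy assumptions, they prove it for Random Wavelet Series, and for prevalent functions of $S^\nu$ when $h\ge0$ \cite[Theorems 1.6 and 1.7]{ELV}. They also construct a function, with coefficients of a single order, that reaches $C_\rho(h)$ at one given $h<0$ \cite[Proposition 1.8]{ELV}. This leaves two questions open at negative regularities: whether \eqref{elv} is optimal for a general density, and what the generic spectrum is.

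We answer both questions by solving a larger problem. The way $h_f^{(p)}(x)$ varies with $p$, and under fractional integration, describes the nature of the singularity at $x$. Abry, Jaffard, Leonarduzzi, Melot and Wendt \cite{AJLMW2} introduced the resulting function of two variables, the \emph{fractional exponent}, and computed it on several examples. We determine the dimension of the set of points where this function, or any restriction of it, is prescribed.

Write $\omega=(u,s)\in[0,\infty)\times\R$, where $u=d/p$ and $0<p\le\infty$. Let $h_f(\omega,x)$ be the $p$-exponent at $x$ of the series obtained from $f$ by multiplying the coefficients of generation $j$ by $2^{-sj}$ (see Section~\ref{secNot}). For $\alpha\in\supp\rho$, set
\[
\zeta(\omega,\alpha)=\alpha+s+u\Big(1-\frac{\rho(\alpha)}d\Big),\qquad
\zeta(\omega)=\inf_{\alpha\in\supp\rho}\zeta(\omega,\alpha).
\]
For finite $p$, one has $\zeta(\omega)=s+\eta(p)/p$. The natural domain of the exponent and its critical value are
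\[
\Omega=\{\omega:\zeta(\omega)>0\},\qquad
h_{\max}(\omega)=\inf_{\alpha:\,\rho(\alpha)>0}\frac{d\,\zeta(\omega,\alpha)}{\rho(\alpha)}\in[\zeta(\omega),+\infty].
\]
The set $\Omega$ is convex and never empty, and $(d/p,0)\in\Omega$ exactly when $\eta(p)>0$. For a non-empty set $P\subseteq\Omega$ and a function $h:P\to\R$, we study the level set
\[
E_f(h)=\{x:\ h_f(\omega,x)=h(\omega)\text{ for all }\omega\in P\}.
\]

\begin{defi}
A \emph{type} is a triple $z=(\alpha,A,t)$ with $\alpha\in\R$ and $1\le t\le A$. We set
\[
H_z(\omega)=A(\alpha+s)+(t-1)u,\qquad \Delta(z)=A\rho(\alpha)-d(A-t).
\]
Let $Z=\{z:\Delta(z)\ge0\}$ and $Z_0=\{z\in Z:t=A\}$. Define
\begin{equation}\label{defD}
\mathbf D_\rho(h)=\inf_{\omega\in P}\ \sup\big\{\Delta(z):\ z\in Z,\ H_z(\omega)=h(\omega),\ H_z\ge h\text{ on }P\big\},
\end{equation}
and define $\mathbf D^0_\rho(h)$ in the same way with $Z_0$ in place of $Z$.

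We say that $f$ \emph{has joint spectrum} $\mathbf D$ if, for every $P$, every $h$ and every non-empty open set $O$,
\[
\dimH\big(E_f(h)\cap O\big)=
\begin{cases}\mathbf D(h)&\text{if }h\le h_{\max}\text{ on }P,\\ -\infty&\text{otherwise.}\end{cases}
\]
\end{defi}

A type describes a cluster of about $2^{d(A-t)j}$ coefficients, of order $\alpha$ and generation $Aj$, lying within distance about $2^{-j}$ of a point. Such clusters produce the exponent $H_z$, and there are enough coefficients to form about $2^{\Delta(z)j}$ of them. The types of $Z_0$ correspond to isolated coefficients.

Our first result is the optimal upper bound.

\begin{thm}\label{mainSup}
Let $\rho$ be an admissible density.
\begin{enumerate}
\item If $f$ is dominated by $\rho$, then $\dimH E_f(h)\le\mathbf D_\rho(h)$ for every $P$ and every $h$.
\item There exists $f$ with $\rho_f=\rho$ that has joint spectrum $\mathbf D_\rho$.
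\end{enumerate}
\end{thm}

The second result shows that independence removes the clusters and has no other effect. Random Wavelet Series and their densities are defined in Section~\ref{secRWS}.

\begin{thm}\label{mainRWS}
A Random Wavelet Series with density $\rho$ almost surely has joint spectrum $\mathbf D^0_\rho$.
\end{thm}

The third result shows that, in contrast, clusters are generic.

\begin{thm}\label{mainPrev}
For every admissible profile $\nu$, the elements of $S^\nu$ that have joint spectrum $\mathbf D_\nu$ form a prevalent and residual set.
\end{thm}

When $P=\{(d/p,0)\}$, Theorem~\ref{mainSup} gives \eqref{elv} in every dimension, together with its optimality for every density and every $h\le h_{\max}$. Theorem~\ref{mainRWS} gives the formalism of \cite{ELV} without the assumption, made there, that the profile is positive to the right of its left endpoint. Theorem~\ref{mainPrev} gives the following statement, in which $\alpha_{\min}=\min\supp\nu$ and $h^{(p)}_{\max}=h_{\max}(d/p,0)$.

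\begin{cor}\label{corPrev}
Assume that $\nu(0)<d$. If $\alpha_{\min}\ge0$, set $h_{\min}=\alpha_{\min}$. Otherwise, set
\[
p_\nu=\min_{\alpha\in[\alpha_{\min},0)}\frac{d-\nu(\alpha)}{|\alpha|},\qquad h_{\min}=-\frac d{p_\nu}.
\]
For $f$ in a prevalent and residual subset of $S^\nu$, for all $p$ with $\eta(p)>0$ and all $h\in\R$,
\[
\mathscr D_f^{(p)}(h)=
\begin{cases}\max\big(C_\nu(h),D_\nu^{(p)}(h)\big)&\text{if }h_{\min}\le h\le h_{\max}^{(p)},\\ -\infty&\text{otherwise.}\end{cases}
\]
In particular, $\mathscr D_f^{(p)}(h)=d+hp_\nu$ for $h_{\min}\le h<\alpha_{\min}$.
\end{cor}

The last interval is non-empty whenever $\alpha_{\min}<0$ and $\nu(\alpha_{\min})>0$. The formalism predicts empty level sets there, so it then fails generically. For instance, let $d=p=1$, and let $\nu$ equal $1/2$ on $[-1/4,\infty)$ and $-\infty$ elsewhere. The generic spectrum is $1+2h$ on $[-1/2,-1/4]$ and $\frac23(h+1)$ on $[-1/4,1/2]$. A Random Wavelet Series with this profile has only the second piece.

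At the other extreme, let $P=\Omega$ and let $h$ be concave and differentiable. At an interior point $\omega$, the only candidate in \eqref{defD} is the tangent plane, for which
\[
A=\partial_sh,\qquad t=1+\partial_uh,\qquad \alpha=\frac{h-u\,\partial_uh}{\partial_sh}-s.
\]
Thus $A-1$, $t-1$ and $A-t$ play the roles of the oscillation, lacunarity and cancellation exponents of \cite{AJLMW1,AJLMW2}. The expression $\Delta(z)=A\rho(\alpha)$ on $Z_0$ already appears in the study of oscillating singularities in \cite{AJ}.

Every $f\in L^p$ satisfies $\eta(p)\ge0$ for $\rho=\rho_f$. For the $p$-spectrum, only the case $\eta(p)=0$ therefore remains. In that case, the density does not improve on the classical bound.

\begin{prop}\label{critical}
Let $1\le p<\infty$. Every $f\in L^p$ satisfies $\mathscr D_f^{(p)}(h)\le d+hp$ on $[-d/p,0]$. For every admissible density $\rho$ with $\eta(p)=0$, there exists $f\in L^p$ with $\rho_f=\rho$ for which equality holds on this whole interval.
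\end{prop}

Taking $\rho(0)=d$ and $\rho=-\infty$ elsewhere shows that \eqref{elv} is false for some $f\in L^p$ if the hypothesis $\eta(p)>0$ is dropped. We do not study joint spectra at parameters where $\zeta=0$.

\medskip
Section~\ref{secNot} fixes the notation, and Section~\ref{secSup} proves the upper bound. Section~\ref{secInf} gives a deterministic criterion for the lower bound. It is verified for Random Wavelet Series in Section~\ref{secRWS}, and for generic functions in Section~\ref{secSnu}. Section~\ref{secCrit} proves Proposition~\ref{critical}. Throughout, $\sup\emptyset=\dimH\emptyset=-\infty$, $\inf\emptyset=+\infty$, $\leb$ is the Lebesgue measure, and balls are taken in the supremum norm.

\section{Notations and definitions}\label{secNot}

\subsection{Wavelets and leaders}

We fix a periodized orthogonal wavelet basis generated by $2^d-1$ functions of the Schwartz class with all moments vanishing, in the $L^\infty$ normalisation. Thus $c_\lambda\in\mathbb C^{2^d-1}$, and $|c_\lambda|$ is its supremum norm. In constructions we use only the first wavelet, denoted by $\psi_\lambda$. The constant term plays no role. A sequence of coefficients defines a distribution exactly when it is bounded by $C2^{Cj}$ at generation $j$, for some $C$.

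Dyadic cubes are half-open, $\lambda_j(x)$ is the cube of $\Lambda_j$ containing $x$, and $3\lambda$ is the union of $\lambda$ and its neighbours. For $j\ge2$, define the \emph{leaders}
\[
l_j^\omega(f,x)=\sup_{J\ge j}\ 2^{-sJ}\Big(2^{-d(J-j)}\sum_{\lambda\in\Lambda_J,\ \lambda\subseteq3\lambda_j(x)}|c_\lambda|^p\Big)^{1/p},
\]
with a maximum in place of the $\ell^p$ expression if $p=\infty$. We set
\[
h_f(\omega,x)=\liminf_{j\to\infty}\frac{-\log_2 l_j^\omega(f,x)}j .
\]
If $1\le p<\infty$ and $\eta(p)>0$, then $h_f((d/p,0),x)=h_f^{(p)}(x)$; see \cite{JM,LN} and \cite[Proposition 2.2]{ELV}. For $p<1$ this identity is taken as the definition, as in \cite{ELV}. For $p=\infty$ one obtains the H\"older exponent of a uniformly H\"older function \cite{Jtech}.

For $\lambda\in\Lambda_j$, let $\lambda^+=\lambda+2^{1-j}e_1$, where $e_1$ is the first coordinate vector. If $x\in\lambda^+$ and $j\ge3$, then
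\begin{equation}\label{plus}
\lambda\subseteq3\lambda_i(x)\quad\text{for }i<j,\qquad \lambda\cap3\lambda_i(x)=\emptyset\quad\text{for }i\ge j.
\end{equation}

\subsection{Two facts on types}

For $z\in Z$ and $\omega\in\Omega$, expanding the definitions gives
\begin{equation}\label{ident}
H_z(\omega)+u=A\,\zeta(\omega,\alpha)+\frac ud\Delta(z)>0 .
\end{equation}
It follows from this identity and the definition of $h_{\max}$ that
\begin{equation}\label{above}
\Delta(z)\ge d\ \text{ and }\ A\rho(\alpha)>d\quad\Longrightarrow\quad H_z>h_{\max}\text{ on }\Omega .
\end{equation}
Since $A\rho(\alpha)\ge\Delta(z)$, this applies in particular when $\Delta(z)>d$.

\section{Upper bound for the joint spectrum}\label{secSup}

In this section, $f$ is dominated by $\rho$.

\subsection{The types that occur at a point}

\begin{lemma}\label{moments}
If $0<q<\infty$ and $\kappa<\eta(q)$, then
\[
\|f\|_{q,\kappa}^q:=\sup_J2^{(\kappa-d)J}\sum_{\lambda\in\Lambda_J}|c_\lambda|^q<\infty .
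\]
Moreover, if $\omega\in\Omega$ and $0<\zeta'<\zeta(\omega)$, the term of index $J$ in $l_j^\omega(f,x)$ is at most $C2^{uj-\zeta'J}$.
\end{lemma}

\begin{proof}
The orders of the coefficients are bounded below, and the coefficients of order larger than $\kappa/q$ contribute at most $1$. Cover the remaining compact range of orders by finitely many short intervals. On each of them, the definition of $\rho_f$ bounds the number of coefficients, and $\rho(\alpha)-q\alpha\le d-\eta(q)<d-\kappa$ gives the first claim.

The second claim follows by taking $q=p$ if $p$ is finite. If $p=\infty$, the same covering shows that orders below $\min\supp\rho-\eps$ are absent at large generations, which suffices.
\end{proof}

\begin{defi}
The type $z=(\alpha,A,t)$ \emph{occurs at} $x$ if there are integers $J_n\ge j_n\to\infty$ and non-empty sets $\Gamma_n\subseteq\Lambda_{J_n}$ of cubes contained in $3\lambda_{j_n}(x)$ such that
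\[
J_n/j_n\to A,\qquad \#\Gamma_n=2^{(d(A-t)+o(1))j_n},
\]
and the orders of the $c_\lambda$, $\lambda\in\Gamma_n$, tend uniformly to $\alpha$.
\end{defi}

\begin{lemma}\label{envelope}
For every $x$ and every $\omega\in\Omega$,
\[
h_f(\omega,x)=\inf\{H_z(\omega):z\text{ occurs at }x\},
\]
and the infimum is attained when it is finite.
\end{lemma}

\begin{proof}
If $z$ occurs at $x$, the contribution of $\Gamma_n$ to $l_{j_n}^\omega(f,x)$ is $2^{-(H_z(\omega)+o(1))j_n}$. Hence $h_f(\omega,x)\le H_z(\omega)$.

Conversely, assume that $h=h_f(\omega,x)<\infty$. By Lemma~\ref{moments}, $h\ge-u$. Choose $j_n\to\infty$ with $l_{j_n}^\omega(f,x)=2^{-(h+o(1))j_n}$, and choose $J_n\ge j_n$ at which the supremum defining this leader is reached up to a factor $2$. Lemma~\ref{moments} gives $J_n=O(j_n)$.

The coefficients with $2^{-sJ_n}|c_\lambda|<2^{-(h+1)j_n}$ contribute at most $3^u2^{-(h+1)j_n}$, which is negligible. The other moduli lie between $2^{-Cj_n}$ and $2^{Cj_n}$. They therefore fall into $O(j_n)$ classes of the form $2^r\le|c_\lambda|<2^{r+1}$, and one class $\Gamma_n$ contributes $2^{-(h+o(1))j_n}$. Since $1\le\#\Gamma_n\le3^d2^{d(J_n-j_n)}$, a subsequence defines a type $z$ that occurs at $x$. Its contribution shows that $H_z(\omega)=h$.
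\end{proof}

\begin{lemma}\label{cover}
Only types of $Z$ can occur. For every set $\mathcal Z$ of types,
\[
\dimH\{x:\text{some }z\in\mathcal Z\text{ occurs at }x\}\le\sup_{z\in\mathcal Z}\Delta(z).
\]
\end{lemma}

\begin{proof}
Fix a type $z=(\alpha,A,t)$, a real number $b>\Delta(z)$, and $\delta>0$. Let $G_j$ be the set of cubes $Q\in\Lambda_j$ with the following property: for some $J\ge j$ with $|J/j-A|<\delta$, the cube $3Q$ contains at least $2^{(d(A-t)-\delta)j}$ cubes of $\Lambda_J$ whose coefficients have order in $[\alpha-\delta,\alpha+\delta]$.

There are $O(j)$ possible values of $J$, and each cube of $\Lambda_J$ is counted by $3^d$ cubes $Q$. If $\delta$ is small enough, the bound $\rho_f(\alpha)\le\rho(\alpha)$ therefore gives $\#G_j\le2^{bj}$ for large $j$. Hence $\limsup_j\bigcup_{Q\in G_j}Q$ has dimension at most $b$, and it is empty if $b<0$.

This set contains every point at which some type in a fixed neighbourhood of $z$ occurs. Countably many such neighbourhoods cover $\mathcal Z$, and the lemma follows.
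\end{proof}

\subsection{Proof of the first part of Theorem~\ref{mainSup}}

Fix $\omega\in P$ and let $x\in E_f(h)$. By Lemma~\ref{envelope}, some type $z$ occurring at $x$ satisfies $H_z(\omega)=h(\omega)$. The same lemma gives $H_z\ge h$ on $P$. By Lemma~\ref{cover}, $z\in Z$, and $\dimH E_f(h)$ is at most the supremum in \eqref{defD}. It remains to take the infimum over $\omega$. \qed

\medskip
We now evaluate the bound for a single exponent.

\begin{lemma}\label{single}
Let $\eta(p)>0$, $P=\{(d/p,0)\}$ and $h>-d/p$. Then $\mathbf D^0_\rho(h)=D_\rho^{(p)}(h)$. Moreover, $\mathbf D_\rho(h)$ is the supremum of the non-negative terms among those defining $C_\rho(h)$ and $D^{(p)}_\rho(h)$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\supp\rho$, so that $\alpha+u>0$. Eliminating $t$ from $A\alpha+(t-1)u=h$ gives
\[
\Delta(z)=d+hp-A\big(d+\alpha p-\rho(\alpha)\big),
\]
which decreases with $A$. The constraints $1\le t\le A$ become $A\alpha\le h$ and $A\ge(h+u)/(\alpha+u)$, and they imply $A\ge1$.

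If $\alpha\le h$, the least value of $A$ is $(h+u)/(\alpha+u)$. It corresponds to $t=A$ and gives $\Delta=(h+u)\rho(\alpha)/(\alpha+u)$. If $\alpha>h$, the constraints force $\alpha<0$ and exclude $t=A$. The least value of $A$ is then $h/\alpha$, which corresponds to $t=1$ and gives $\Delta=d-\frac h\alpha(d-\rho(\alpha))$. Finally, the term $\alpha=h$ of $C_\rho(h)$ also appears in $D^{(p)}_\rho(h)$.
\end{proof}

\section{A criterion for the lower bound}\label{secInf}

A point of $E_f(h)$ must see some prescribed types and avoid all those that would lower its exponent. The points to be avoided may form a set of larger dimension than $E_f(h)$. They cannot, therefore, be discarded by the Hausdorff measure argument used for a single exponent in \cite{ELV}. The same difficulty arises for sets of exact approximation order \cite{Bu}. We shall use instead the fact that these points form a Lebesgue null set.

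\subsection{A maximal estimate}

A \emph{test} is a pair $\tau=(\omega,T)$ with rational entries such that $\omega\in\Omega$, $u>0$ and $T<h_{\max}(\omega)$. For $n\ge2$, set
\[
R_n^\tau(f,x)=\sup_{i\ge n}2^{Ti}\,l_i^\omega(f,x),\qquad
F_n^\tau(f,x)=\inf_{i\ge n}\min\Big(T,\frac{-\log_2l_i^\omega(f,x)}i\Big).
\]
Let $\bar p=\min(p,1)$. The $\bar p$-th power of a leader is subadditive in $f$. Hence the ratio of $\max(l_i^\omega(f+g,x),2^{-Ti})$ to $\max(l_i^\omega(g,x),2^{-Ti})$, and its inverse, are at most $(1+R_n^\tau(f,x)^{\bar p})^{1/\bar p}$ for $i\ge n$. Consequently,
\begin{equation}\label{perturb}
|F_n^\tau(f+g,x)-F_n^\tau(g,x)|\le\frac1{\bar pn}\log_2\big(1+R_n^\tau(f,x)^{\bar p}\big).
\end{equation}

\begin{lemma}\label{maximal}
For every test $\tau$, there exist $q>0$, $\kappa<\eta(q)$ and $C,c>0$ such that
\[
\int R_n^\tau(f,x)^q\,dx\le C2^{-cn}\|f\|_{q,\kappa}^q .
\]
In particular, if $f$ is dominated by $\rho$, then $R_n^\tau(f,\cdot)$ decreases to $0$ almost everywhere.
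\end{lemma}

\begin{proof}
Set
\[
\theta=\sup_{\alpha\in\supp\rho}\frac{\rho(\alpha)}{\alpha+s+u}=\frac d{h_{\max}(\omega)+u}.
\]
Then $\theta<p$ and $\theta(T+u)<d$. Choose $q\in(\theta,p)$ with $q(T+u)<d$. Since $\alpha+s+u\ge\zeta(\omega)$ on $\supp\rho$,
\[
\eta(q)\ge d-q(s+u)+(q-\theta)\zeta(\omega).
\]
We may thus take $\kappa=d-q(s+u)+\gamma$ with $\gamma>0$ small. As $q<p$,
\[
l_i^\omega(f,x)^q\le2^{qui}\sum_{J\ge i}2^{-q(s+u)J}\sum_{\lambda\in\Lambda_J,\ \lambda\subseteq3\lambda_i(x)}|c_\lambda|^q .
\]
The integral of the right-hand side is at most $3^d2^{(qu-d)i}\|f\|_{q,\kappa}^q\sum_{J\ge i}2^{-\gamma J}$. Multiply by $2^{qTi}$ and sum over $i\ge n$.
\end{proof}

\subsection{Gluing types together}

\begin{defi}\label{realize}
Let $z$ be a type with $0\le\Delta(z)\le d$. We say that $f$ \emph{realizes} $z$ if the following holds for every finite set $\mathcal T$ of tests and every $\eps\in(0,1)$. For arbitrarily large $n$, there is a measure $m$, whose density with respect to $\leb$ is constant on the cubes of some generation, such that
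\begin{itemize}
\item[(a)] $m(Q)\ge\frac12\leb(Q)$ for all $Q\in\Lambda_n$;
\item[(b)] $m(Q)\le2^{-(\Delta(z)-\eps)i}$ for all $i\ge n$ and all $Q\in\Lambda_i$;
\item[(c)] $m\big\{x:|F_n^\tau(f,x)-\min(T,H_z(\omega))|\ge\eps\text{ for some }\tau=(\omega,T)\in\mathcal T\big\}<\eps$.
\end{itemize}
\end{defi}

If $f$ realizes each $z_k$ and $(z_k,\Delta(z_k))\to(z,\Delta(z))$, then $f$ realizes $z$. It is therefore always enough to check countably many types, and rational values of $\eps$.

\begin{prop}\label{glue}
Let $f$ be dominated by $\rho$ and realize every type of a non-empty set $\mathcal Z$. Put $b=\inf_{\mathcal Z}\Delta$ and $H=\inf_{z\in\mathcal Z}H_z$. In every dyadic cube, the points $x$ such that
\begin{equation}\label{target}
\min\big(h_f(\cdot,x),h_{\max}\big)=\min(H,h_{\max})\quad\text{on }\Omega
\end{equation}
form a non-empty set of dimension at least $b$.
\end{prop}

\begin{proof}
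Choose a sequence $(z_k)$ in $\mathcal Z$ all of whose tails are dense in $\mathcal Z$. Enumerate the tests, and let $\mathcal T_k$ consist of the first $k$ of them. Let $F_{n,N}^\tau$ be defined like $F_n^\tau(f,\cdot)$, with the infimum restricted to $n\le i<N$. This function is constant on the cubes of $\Lambda_N$, and it decreases to $F_n^\tau(f,\cdot)$ as $N\to\infty$.

We construct probability measures $\mu_k=\varphi_k\leb$, where $\varphi_k$ is a dyadic step function. Let $\mu_0$ be uniform on the given cube. Given $\mu_{k-1}$, put $K=\sup\varphi_{k-1}\ge1$ and $\eps_k=2^{-k-1}/K$. Apply Definition~\ref{realize} to $z_k$, $\mathcal T_k$ and $\eps_k$ to obtain $n_k$ and $m_k$. We take $n_k$ so large that
\begin{itemize}
\item $\varphi_{k-1}$ is constant on the cubes of $\Lambda_{n_k-1}$;
\item $2K\le2^{n_k/k}$;
\item if $k\ge2$, then $n_k\ge N_{k-1}$, where $N_{k-1}$ is defined below.
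\end{itemize}
On each $Q\in\Lambda_{n_k}$, define $\mu_k=\frac{\mu_{k-1}(Q)}{m_k(Q)}\,m_k$. Then $\mu_k$ and $\mu_{k-1}$ give the same mass to each cube of $\Lambda_{n_k}$, and (a) yields $\mu_k\le2Km_k$. By (c), there is $N_k>n_k$ such that, for all $N\ge N_k$,
\begin{equation}\label{stage}
\mu_k\big\{|F^\tau_{n_k,N}-\min(T,H_{z_k}(\omega))|\ge2^{-k}\text{ for some }\tau\in\mathcal T_k\big\}<2^{-k}.
\end{equation}

The masses of the dyadic cubes stabilize, and they define a law on sequences of binary digits. Under this law, the digits of ranks $n_1,n_2,\dots$ are independent and uniform, so no coordinate is eventually constant. We thus obtain a probability measure $\mu$ on the given cube that agrees with $\mu_k$ on all cubes of generation at most $n_{k+1}$. For $Q\in\Lambda_i$ with $n_k\le i\le n_{k+1}$, condition (b) gives
\[
\mu(Q)\le2^{-(b-\eps_k-1/k)i}.
\]
By the mass distribution principle, every set of full $\mu$-measure has dimension at least $b$.

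Inequality \eqref{stage} with $N=n_{k+1}$ also holds for $\mu$. By the Borel--Cantelli lemma, $\mu$-almost every $x$ satisfies, for every test,
\[
\min\big(T,h_f(\omega,x)\big)=\liminf_kF^\tau_{n_k,n_{k+1}}(x)=\liminf_k\min\big(T,H_{z_k}(\omega)\big)=\min\big(T,H(\omega)\big).
\]
Letting $T$ increase to $h_{\max}(\omega)$ gives \eqref{target} at the rational points of $\Omega$ with $u>0$.

By Lemma~\ref{envelope} and \eqref{ident}, both sides of \eqref{target} are bounded below by $-u$ and are infima of affine functions that are non-decreasing in $u$. Both are finite at the rational points, so both are finite and concave on $\Omega$. They are therefore continuous where $u>0$, and their values at $u=0$ are the infima of their values for $u>0$. Hence \eqref{target} holds on all of $\Omega$.
\end{proof}

To exclude exponents above $h_{\max}$, fix a countable set $\mathcal A\subseteq\{\rho>0\}$ such that the points $(\alpha,\rho(\alpha))$, $\alpha\in\mathcal A$, are dense in the graph of $\rho$ over $\{\rho>0\}$. Consider the following property.
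\begin{itemize}
\item[(U)] For all $\alpha\in\mathcal A$ and all rational $\eps\in(0,\rho(\alpha)/d)$, there are infinitely many $J$ such that every cube of generation $\lfloor(\rho(\alpha)/d-\eps)J\rfloor$ contains some $\lambda\in\Lambda_J$ with $|c_\lambda|>2^{-(\alpha+\eps)J}$.
\end{itemize}
It implies $h_f(\omega,x)\le(\alpha+\eps+s+u)/(\rho(\alpha)/d-\eps)-u$, and therefore
\begin{equation}\label{everywhere}
h_f(\omega,x)\le h_{\max}(\omega)\qquad\text{for all }x\in\T^d\text{ and }\omega\in\Omega.
\end{equation}

\begin{cor}\label{criterion}
Let $f$ be dominated by $\rho$ and satisfy \textup{(U)}.
\begin{enumerate}
\item If $f$ realizes every $z\in Z$ with $\Delta(z)\le d$, then it has joint spectrum $\mathbf D_\rho$.
\item Suppose that $f$ realizes every $z\in Z_0$ with $\Delta(z)\le d$, and that every type $z\notin Z_0$ occurring at some point satisfies $H_z>h_{\max}$. Then $f$ has joint spectrum $\mathbf D^0_\rho$.
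\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{everywhere}, $E_f(h)$ is empty unless $h\le h_{\max}$ on $P$, which we now assume. The upper bound in the first case was proved in Section~\ref{secSup}. The same proof applies in the second case, since by \eqref{everywhere} the infimum in Lemma~\ref{envelope} can only be attained in $Z_0$.

Let $\mathbf D$ be the claimed spectrum. We may assume that $\mathbf D(h)\ge0$. Let $b<\mathbf D(h)$. For each $\omega\in P$, choose a type $z_\omega$ that is allowed in the supremum defining $\mathbf D(h)$ and satisfies $\Delta(z_\omega)>b$. Since $H_{z_\omega}(\omega)\le h_{\max}(\omega)$, \eqref{above} gives $\Delta(z_\omega)\le d$. Thus $f$ realizes $z_\omega$.

The infimum of the functions $H_{z_\omega}$ equals $h$ on $P$. By Proposition~\ref{glue} and \eqref{everywhere}, the intersection of $E_f(h)$ with any dyadic cube is non-empty and has dimension at least $b$.
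\end{proof}

\begin{rem}
Infinite exponents cause no further difficulty. By Lemma~\ref{envelope}, $h_f(\cdot,x)$ is either finite on $\Omega$ or identically $+\infty$. Under (U), the second case never happens if $\rho$ takes a positive value. If $\rho\le0$, it happens almost everywhere, by Lemma~\ref{maximal}.
\end{rem}

\section{Study of the joint spectrum of Random Wavelet Series}\label{secRWS}

\subsection{Random Wavelet Series}

Following \cite{AJ}, a \emph{Random Wavelet Series} is a random distribution whose coefficients $c_\lambda$ are independent, with a common law within each generation. Let $\pi_J(I)$ be the probability that a coefficient of generation $J$ has order in $I$, and write $I_\delta=[\alpha-\delta,\alpha+\delta]$. The \emph{density} of the series is
\[
\rho(\alpha)=\lim_{\delta\to0^+}\limsup_{J\to\infty}\frac1J\log_2\big(2^{dJ}\pi_J(I_\delta)\big)
\quad\text{if }\sum_J2^{dJ}\pi_J(I_\delta)=\infty\text{ for all }\delta>0,
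\]
and $\rho(\alpha)=-\infty$ otherwise. This function is upper semicontinuous, with values in $\{-\infty\}\cup[0,d]$. Its support is bounded below by the second Borel--Cantelli lemma, since the series is a distribution. We exclude only the case $\rho\equiv-\infty$, in which the series is smooth.

We shall use Chernoff's bound for a binomial variable $B$, in the form
\begin{equation}\label{chernoff}
\prob\big(B\ge6\,\E B+J^2\big)\le2^{-J^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{mainRWS}}

The next two lemmas verify the hypotheses of the second part of Corollary~\ref{criterion}. The first uses the counting arguments of \cite{AJ} and \cite[Section 4]{ELV}.

\begin{lemma}
Almost surely, $f$ is dominated by $\rho$, it satisfies \textup{(U)}, and every type $z\notin Z_0$ that occurs at some point satisfies $H_z>h_{\max}$.
\end{lemma}

\begin{proof}
By \eqref{chernoff} and the Borel--Cantelli lemma, the following holds almost surely for every interval $I$ with rational endpoints and all large $J$. Each cube of generation $j\le J$ contains at most $6\cdot2^{d(J-j)}\pi_J(I)+J^2$ cubes of $\Lambda_J$ whose coefficients have order in $I$. Moreover, it contains none if $\sum_J2^{dJ}\pi_J(I)<\infty$.

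Taking $j=0$ gives $\rho_f\le\rho$. If $z$ occurs at some point, the same bound gives
\[
d(A-t)\le\max\big(0,A\rho(\alpha)-d\big).
\]
When $t<A$, this forces $\Delta(z)\ge d$ and $A\rho(\alpha)>d$, so \eqref{above} applies.

Finally, let $\alpha$ and $\eps$ be as in (U), and put $\delta=\eps/2$. For infinitely many $J$, one has $2^{dJ}\pi_J(I_\delta)\ge2^{(\rho(\alpha)-\delta)J}$. At such a generation, the condition in (U) fails with probability at most $2^{dJ}\exp(-2^{\eps J/2})$. This tends to $0$, so (U) holds almost surely.
\end{proof}

\begin{lemma}\label{RWSreal}
If $z=(\alpha,A,A)\in Z_0$ and $\Delta(z)\le d$, then $f$ almost surely realizes $z$.
\end{lemma}

\begin{proof}
Fix $\mathcal T$, $\eps$ and $\beta>0$. It suffices to show that, for every large $n$, a measure satisfying (a)--(c) exists with probability at least $1-2\beta$.

Let $B_n(g)$ be the set of points where $R_n^\tau(g,\cdot)>1$ for some $\tau\in\mathcal T$. By Lemma~\ref{maximal} and dominated convergence, $\E\,\leb(B_n(f))\to0$. Fix $n$ so large that
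\[
\E\,\leb(B_n(f))<\beta\eps,\qquad 7\le2^{\eps n/2},\qquad \frac1{\bar pn}<\frac\eps2\ \text{ for all }\tau\in\mathcal T.
\]
Choose $\delta>0$ with $4A\delta<\eps$ and $\delta<\zeta(\omega)$ for all $\tau\in\mathcal T$. If $\rho(\alpha)>0$, we also require $2\delta<\rho(\alpha)$.

There are finite sets $\mathcal J$ of generations such that $\min\mathcal J$ and $M=\sum_{J\in\mathcal J}2^{dJ}\pi_J(I_\delta)$ are both arbitrarily large. If $\rho(\alpha)>0$, we take $\mathcal J=\{J\}$ with $M\ge2^{(\rho(\alpha)-\delta)J}$.

For $J\in\mathcal J$ and $\lambda\in\Lambda_J$, let $\hat\lambda$ be the ancestor of $\lambda$ of generation $j=\lfloor J/A\rfloor$, and let $m_\lambda$ be the uniform probability on $\hat\lambda^+$. Let $\xi_\lambda$ be the indicator of the event that $c_\lambda$ has order in $I_\delta$. Set
\[
m=\frac1M\sum_{J\in\mathcal J}\sum_{\lambda\in\Lambda_J}\xi_\lambda m_\lambda,\qquad\text{so that}\qquad\E\,m=\leb .
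\]

\emph{Conditions (a) and (b).} For $Q\in\Lambda_n$, the variable $Mm(Q)$ is a sum of independent Bernoulli variables, with mean $M\leb(Q)$. By Chebyshev's inequality, with probability tending to $1$,
\[
\tfrac12\leb(Q)\le m(Q)\le2\leb(Q)\qquad\text{for all }Q\in\Lambda_n.
\]
This gives (a). It also gives (b) if $\rho(\alpha)=0$, since then $\Delta(z)=0$. If $\rho(\alpha)>0$, then \eqref{chernoff} shows that, with probability tending to $1$, all $Q\in\Lambda_i$ with $i\le j$ satisfy
\[
m(Q)\le6\cdot2^{-di}+J^2/M\le7\cdot2^{-(\Delta(z)-2A\delta)i}.
\]
The last bound extends to $i>j$, because $m$ is uniform within each cube of $\Lambda_j$ and $\Delta(z)\le d$. Hence (b) holds.

\emph{Condition (c).} Let $g_\lambda$ be the series consisting of the single coefficient $c_\lambda$. Suppose that this coefficient has order $\alpha'\in I_\delta$, and let $x\in\hat\lambda^+$. By \eqref{plus}, the leaders of $g_\lambda$ at $x$ vanish for $i\ge j$, and equal $2^{-(\alpha'+s+u)J+ui}$ for $i<j$. Since $\alpha'+s+u>0$,
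\[
F_n^\tau(g_\lambda,x)=\min\Big(T,(\alpha'+s+u)\frac J{j-1}-u\Big).
\]
When $\min\mathcal J$ is large, this is within $\eps/2$ of $\min(T,H_z(\omega))$. By \eqref{perturb}, the $m$-measure of the set in (c) is thus at most
\[
\frac1M\sum_\lambda\xi_\lambda\,m_\lambda\big(B_n(f-g_\lambda)\big).
\]
Now $f-g_\lambda$ is independent of $\xi_\lambda$, and $B_n(f-g_\lambda)\subseteq B_n(f)$. As in the usual size-biasing argument, the expectation of this sum is therefore at most
\[
\frac1M\sum_\lambda\E\xi_\lambda\ \E\,m_\lambda(B_n(f))=\E\,\leb(B_n(f))<\beta\eps .
\]
By Markov's inequality, (c) fails with probability at most $\beta$.
\end{proof}

Since only countably many types need to be checked, Theorem~\ref{mainRWS} follows. \qed

\section{Prevalent joint spectrum in $S^\nu$ spaces}\label{secSnu}

\subsection{Prevalence and $S^\nu$ spaces}

The space $S^\nu$ is a separable, completely metrizable topological vector space on which the coefficients are continuous \cite{ABDJ}. For $d>1$, this follows from the case $d=1$: listing the coefficients of generation $j$ at level $d(j+1)$ identifies $S^\nu$ with a closed subspace of the one-dimensional sequence space with profile $\nu(d\,\cdot)/d$.

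We use two consequences. First, the Borel sets of $S^\nu$ are generated by the coefficients. Second, by Lemma~\ref{moments} and the closed graph theorem, $f_k\to0$ in $S^\nu$ implies $\|f_k\|_{q,\kappa}\to0$ whenever $\kappa<\eta(q)$.

A Borel set $\mathcal S\subseteq S^\nu$, and any set containing it, is \emph{prevalent} \cite{HSY} if there is a random element $X$ of $S^\nu$ such that $\prob(f+X\in\mathcal S)=1$ for every $f\in S^\nu$.

\subsection{A random series of clusters}

Let $\rho$ be any admissible density. Our building block is a randomly placed version of the clusters of \cite[Section 6]{ELV}. The random signs serve the same purpose as in \cite[Section 5]{ELV}.

Let $z=(\alpha,A,t)$ satisfy $0\le\Delta(z)\le d$. For a large integer $j$, put
\[
J=\lceil Aj\rceil,\qquad j'=\lceil tj\rceil,\qquad \sigma=\min\big(j-2,\lceil\Delta(z)j/d+\sqrt j\,\rceil\big).
\]
Pick a cube of $\Lambda_j$ uniformly at random, and let $\mathcal G$ be the set of its $2^{d\sigma}$ translates by $2^{-\sigma}\Z^d$. In each $Q\in\mathcal G$, take the subcube of generation $j'$ that has the same lower corner as $Q$. Give every cube of $\Lambda_J$ contained in one of these subcubes the coefficient $\pm2^{-\alpha J}$, with independent uniform signs.

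Call the resulting finite series $g$, and let $m$ be the uniform probability on $\bigcup_{Q\in\mathcal G}Q^+$. The random choice of $\mathcal G$ gives $\E\,m=\leb$. The number of non-zero coefficients of $g$ is
\begin{equation}\label{count}
2^{d(\sigma+J-j')}=2^{(\rho(\alpha)+o(1))J}.
\end{equation}

\begin{lemma}\label{block}
The measure $m$ agrees with $\leb$ on $\Lambda_\sigma$, and $m(Q)\le4^d2^{-\Delta(z)i}$ for all $i$ and all $Q\in\Lambda_i$. For every test $\tau$ and every fixed $n$,
\[
F_n^\tau(g,x)\to\min\big(T,H_z(\omega)\big)\qquad(j\to\infty),
\]
uniformly in $x\in\bigcup_{Q\in\mathcal G}Q^+$ and in the random choices.
\end{lemma}

\begin{proof}
Each cube of $\Lambda_\sigma$ contains exactly one of the cubes $Q^+$. Hence a cube of $\Lambda_i$ has mass $2^{-di}$ if $i\le\sigma$, at most $2^{-d\sigma}$ if $\sigma\le i\le j$, and at most $2^{-d\sigma-d(i-j)}$ if $i\ge j$. Since $d\sigma\ge\Delta(z)j-2d$ and $\Delta(z)\le d$, the first two claims follow.

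Let $x\in Q^+$ with $Q\in\mathcal G$. As $\sigma\le j-2$, the cube $3Q^+$ meets no cube of $\mathcal G$. Hence $l_i^\omega(g,x)=0$ for $i\ge j$. The number of cubes of $\mathcal G$ in $3\lambda_i(x)$ is $3^d2^{d(\sigma-i)}$ if $2\le i\le\sigma$. By \eqref{plus}, it lies between $1$ and $3^d$ if $\sigma<i<j$. Therefore, for $2\le i<j$,
\[
-\log_2l_i^\omega(g,x)=\big(H_z(\omega)+u\big)j-u\max(i,\sigma)+O(1).
\]
For $i\le\sigma$, this quantity does not depend on $i$. By \eqref{ident}, it then equals $(A\zeta(\omega,\alpha)+o(1))j$, which is positive. The indices $i<\sigma$ may thus be ignored in the infimum defining $F_n^\tau$.

For $\sigma\le i<j$, dividing by $i$ gives $(H_z(\omega)+u)j/i-u+o(1)$, because $\sigma\to\infty$. Since $H_z(\omega)+u>0$, the infimum over this range tends to $H_z(\omega)$.
\end{proof}

Choose a countable set $Z'$ of types such that the points $(z,\rho(\alpha))$, $z\in Z'$, are dense among those with $0\le\Delta(z)\le d$. Include in $Z'$ the types $(\alpha,1,1)$, $\alpha\in\mathcal A$. Let $(z_k)$ run through $Z'$, taking each value infinitely often.

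Build independent blocks $(g_k,m_k)$ from the types $z_k$ and integers $j_k\to\infty$. We take $j_k$ so large that the generations $J_k$ increase strictly and that the error term in \eqref{count} is at most $1/k$ in absolute value. Set
\[
X=\sum_kg_k .
\]
The orders $\alpha_k$ are bounded below, so $X$ is a distribution. By \eqref{count} and upper semicontinuity, $\rho_X\le\rho$. The points $(\alpha_k,\rho(\alpha_k))$ are dense in the graph of $\rho$ over $\supp\rho$, and each is repeated infinitely often. Hence $\rho_X=\rho$.

\begin{prop}\label{probe}
Let $f$ be dominated by $\rho$. Almost surely, $f+X$ satisfies \textup{(U)} and realizes every type $z$ with $0\le\Delta(z)\le d$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\eps$ be as in (U), and consider a large $k$ with $z_k=(\alpha,1,1)$. Each cube of generation $\lfloor(\rho(\alpha)/d-\eps)J_k\rfloor$ contains at least $2^{\eps J_k-2}$ non-zero coefficients of $g_k$. For each of them, at least one of the two signs makes the coefficient of $f+X$ at least $2^{-\alpha J_k}$ in modulus. Conditionally on the positions, the condition in (U) therefore fails at generation $J_k$ with probability at most $2^{dJ_k}2^{-2^{\eps J_k-2}}$. This tends to $0$, which proves (U).

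Now fix $z\in Z'$, $\mathcal T$, $\eps$ and $\beta>0$, and define $B_n$ as in the proof of Lemma~\ref{RWSreal}. The series $Y_k=f+X-g_k$ is independent of $m_k$, and
\[
R_n^\tau(Y_k,\cdot)^{\bar p}\le R_n^\tau(f,\cdot)^{\bar p}+R_n^\tau(X,\cdot)^{\bar p}.
\]
Since $\E\,m_k=\leb$, Lemma~\ref{maximal} gives
\[
\E\,m_k(B_n(Y_k))=\E\,\leb(B_n(Y_k))\to0\qquad(n\to\infty),
\]
uniformly in $k$. Take any $n$ so large that this expectation is less than $\beta\eps$, that $4^d\le2^{\eps n}$, and that $1/(\bar pn)<\eps/2$ for all $\tau\in\mathcal T$. Then take $k$ large with $z_k=z$.

By Lemma~\ref{block}, $m_k$ satisfies (a) and (b). By the same lemma and \eqref{perturb}, the set in (c), for the series $f+X=Y_k+g_k$, has $m_k$-measure at most $m_k(B_n(Y_k))$. So (c) holds with probability at least $1-\beta$. As $\beta$ is arbitrary and $n$ is arbitrarily large, $f+X$ almost surely realizes $z$. The density of $Z'$ completes the proof.
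\end{proof}

Taking $f=0$ and applying Corollary~\ref{criterion} to $X$ proves the second part of Theorem~\ref{mainSup}.

\subsection{Proof of Theorem~\ref{mainPrev}}

Take $\rho=\nu$. Let $\mathcal S$ be the set of $f\in S^\nu$ that satisfy (U) and realize every type of $Z'$. By Corollary~\ref{criterion}, all its elements have joint spectrum $\mathbf D_\nu$.

We claim that $\mathcal S$ is a $G_\delta$ set. The condition in (U) is open for each $J$, so (U) defines a $G_\delta$ set. Next, fix $z$, $\mathcal T$, $\eps$, $n$ and $m$. If $f_k\to f$ in $S^\nu$, then Lemma~\ref{maximal} and \eqref{perturb} show that $F_n^\tau(f_k,\cdot)\to F_n^\tau(f,\cdot)$ in Lebesgue measure, hence in $m$-measure. The left-hand side of (c) is therefore upper semicontinuous in $f$, and (c) is an open condition. Conditions (a) and (b) do not involve $f$. Now take the union over $n\ge n_0$ and over the measures $m$ satisfying (a) and (b). Then take the intersection over $n_0$, $\mathcal T$, rational $\eps$ and $z\in Z'$. This proves the claim.

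The series $X$ is a random element of $S^\nu$, so Proposition~\ref{probe} shows that $\mathcal S$ is prevalent. It is also dense. Indeed, if $\mathcal O$ is a non-empty open set, countably many translates of $\mathcal O$ cover $S^\nu$. Hence $\prob(f+X\in\mathcal O)>0$ for some $f$, and $\mathcal O$ meets $\mathcal S$. Being a dense $G_\delta$ set, $\mathcal S$ is residual. \qed

\begin{proof}[Proof of Corollary~\ref{corPrev}]
By \eqref{ident}, no point has $p$-exponent at most $-d/p$. For $h>-d/p$, apply Theorem~\ref{mainPrev} and Lemma~\ref{single}. It remains to decide when one of the terms in that lemma is non-negative.

If $h\ge\alpha_{\min}$, then $D_\nu^{(p)}(h)\ge0$. If $h<\alpha_{\min}$, then $D^{(p)}_\nu(h)=-\infty$. In this case, $C_\nu(h)=-\infty$ when $\alpha_{\min}\ge0$, and $C_\nu(h)=d+hp_\nu$ when $\alpha_{\min}<0$. The last supremum is attained, because $\nu$ is upper semicontinuous and $\nu(0)<d$. It is non-negative exactly when $h\ge-d/p_\nu$.
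\end{proof}

\section{Proof of Proposition~\ref{critical}}\label{secCrit}

The upper bound is classical. If $h_f^{(p)}(x)<h\le0$, then $\int_{B(x,r)}|f|^p>r^{d+hp}$ for arbitrarily small $r$. The Vitali covering lemma gives
\begin{equation}\label{vitali}
\dimH\{x:h_f^{(p)}(x)<h\}\le d+hp,
\end{equation}
from which the bound follows.

Assume now that $\eta(p)=0$. By upper semicontinuity, there is $\alpha_0$ with $\rho(\alpha_0)=d+\alpha_0p$. We use the standard estimate
\begin{equation}\label{onescale}
\Big\|\sum_{\lambda\in\Lambda_J}a_\lambda\psi_\lambda\Big\|_q\le C2^{-dJ/q}\|a\|_{\ell^q}\qquad(1\le q\le\infty).
\end{equation}
For $k\ge1$, put $j_k=k^2$, $J_k=2k^3$ and $N_k=\lceil2^{\rho(\alpha_0)(J_k-j_k)}\rceil$. For each $y\in2^{-k}\Z^d/\Z^d$, choose a set $\Gamma_{k,y}$ of $N_k$ cubes of $\Lambda_{J_k}$ in $y+[0,2^{-j_k})^d$. Give them all the coefficient $b_k>0$ defined by
\[
b_k\big(N_k2^{-dJ_k}\big)^{1/p}=k^{-2}2^{-dk/p}.
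\]
Generation $J_k$ then has $2^{(\rho(\alpha_0)+o(1))J_k}$ non-zero coefficients, of order $\alpha_0+o(1)$. By \eqref{onescale}, its $L^p$ norm is $O(k^{-2})$.

At each odd generation $J$, place $\lfloor2^{\rho(\alpha_J)J}\rfloor$ coefficients equal to $J^{-2}2^{-\alpha_JJ}$. Here the points $(\alpha_J,\rho(\alpha_J))$ run infinitely often through a countable dense subset of the graph of $\rho$ over $\supp\rho$. Since $\rho(\alpha)\le d+\alpha p$, generation $J$ has $L^p$ norm $O(J^{-2})$. Let all other coefficients vanish. The resulting series $f$ belongs to $L^p$ and satisfies $\rho_f=\rho$.

Let $\phi=\sum_{\lambda\in\Gamma_{k,y}}\psi_\lambda$ and $B=B(y,2^{1-j_k})$, and let $p'$ be the conjugate exponent of $p$. Then
\[
\int f\bar\phi=b_kN_k2^{-dJ_k},\qquad \|\phi\|_{p'}\le C\big(N_k2^{-dJ_k}\big)^{1/p'}.
\]
The wavelets decay rapidly and $j_k=o(J_k)$, so $\sup_{B^c}|\phi|=O(2^{-MJ_k})$ for every $M$. By the vanishing moments, the same bound holds for $\int_B\Pi\bar\phi$, for any fixed polynomial $\Pi$. H\"older's inequality thus gives, for large $k$ and uniformly in $y$,
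\begin{equation}\label{mass}
\|f-\Pi\|_{L^p(B(y,2^{1-j_k}))}\ge ck^{-2}2^{-dk/p}.
\end{equation}
Taking $y=0$ and using $k=o(j_k)$, we obtain $h_f^{(p)}(0)=-d/p$. This settles the left endpoint.

Let $h\in(-d/p,0]$, $b=d+hp$ and $r_k=2^{-dk/b}$. For large $k$, one has $2^{1-j_k}\le r_k$. If $x\in B(y,r_k)$, then \eqref{mass} gives
\[
\Big(r_k^{-d}\int_{B(x,2r_k)}|f-\Pi|^p\Big)^{1/p}\ge ck^{-2}r_k^{\,h}.
\]
Hence $h_f^{(p)}\le h$ on the set $E=\limsup_k\bigcup_yB(y,r_k)$.

The mass transference principle \cite{BV} states that, if $0<b\le d$, $r_n\to0$ and $\limsup B(y_n,r_n^{b/d})$ has full Lebesgue measure, then $\limsup B(y_n,r_n)$ has positive $\mathcal H^b$ measure. Here the balls $B(y,r_k^{b/d})=B(y,2^{-k})$ cover $\T^d$ for each $k$, so $\mathcal H^b(E)>0$. By \eqref{vitali}, the set $\{h_f^{(p)}<h\}$ is a countable union of sets of dimension less than $b$, and is therefore $\mathcal H^b$-null. It follows that $\mathscr D_f^{(p)}(h)\ge d+hp$. \qed

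\end{document}
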